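\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}
\newcommand{\var}{\text{var}}
\newcommand{\cov}{\text{cov}}
\newcommand{\pr}{\text{pr}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{Pairing without harm in randomized experiments:\\ a characterization and its price}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Regression adjustment in a paired experiment cannot reduce precision asymptotically, but this guarantee takes the pairs as given. We study the pairing itself. For a random sample of $N$ units, call a pairing rule harmless if it is at least as precise as complete randomization at that sample size, for every distribution of outcomes given covariates. The same property is necessary and sufficient for the classical paired variance estimator to be conservative for the population average effect. We characterize what harmless rules can achieve, on any covariate space and up to a constant factor in $N$. Their within-pair laws have positive semidefinite densities bounded by $N$, and a randomized greedy matching that is exactly harmless recovers nearly all the gain of any such density. We then determine the price of the guarantee. With $p$ Gaussian covariates and $\log p\ll\log N\ll p$, optimal matching removes a fraction $\{2(\log N)/p\}^{1/2}$ of the variance due to a linear outcome, while the best harmless rule removes $2[\log N/\{p\log(p/\log N)\}]^{1/2}$, both to first order. A strict gap persists whenever $p$ is proportional to $\log N$. Without the guarantee, optimal matching can double the variance, and can drive the coverage of classical and regression assisted intervals for the population effect to zero.
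\end{abstract}

\section{Introduction}

A paired experiment uses covariates twice. Units are first grouped into similar pairs, often by the optimal matching of \citet{gre04}, and the discrepancies that remain may then be removed by regression. For the second step, \citet{fog18} proves that adjustment is asymptotically no less precise than the difference in means even when the fitted model is wrong. This carries over to pairs the answer that \citet{lin13} gave to the critique of \citet{fre08}. One would like a similar assurance for the first step, and would like it to hold at the sample size actually used.

For a fixed set of units no such assurance exists, because a design that gains for some outcomes must lose for others \citep{kal18,har24}. Random sampling changes the question. Stratification does not raise the variance when units are sampled within fixed strata \citep{imb11,pas22}. Matched pairs are asymptotically efficient if paired covariates become arbitrarily close \citep{bai22}. For pairs formed from a finite sample, however, the comparison turns on a within-pair covariance \citep{ima08} that may have either sign, and it has been observed that blocks formed from the sample can do harm \citep{sav15,pas22}. The asymptotic argument is of little help with many covariates, since close matches then become scarce \citep{cyt26}.

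We ask how much a pairing can gain if it is never allowed to lose. Theorem \ref{thm:1} gives a family of matching algorithms that are exactly harmless at every sample size. Theorem \ref{thm:2} shows that this family is essentially complete, which reduces a search over all pairing algorithms to a convex program over kernels. Theorem \ref{thm:3} solves that program to first order for high-dimensional Gaussian covariates. It shows that no harmless rule can equal optimal matching there, and that the two attain the Kabatiansky--Levenshtein and Shannon trade-offs for spherical codes, respectively. To our knowledge these three results are new. The local analysis of greedy matching that we use goes back to \citet{dye93} and \citet{ngu08}, and the tools borrowed from coding theory are credited in \S\ref{sec:price}.

\section{A paired experiment formed from a random sample}\label{sec:notation}

There are $N=2n\geq4$ independent and identically distributed units $(X,r_T,r_C)$. The covariate $X$ has law $P$ on a standard Borel space, and the potential outcomes have finite variances. Write $\tau=r_T-r_C$ and $\ell=(r_T+r_C)/2$, with conditional means $\mu_\tau(X)$ and $\mu_\ell(X)$. The target is the population average treatment effect $\bar\tau^{(P)}=E(\tau)$.

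A \emph{pairing rule} divides the units into $n$ pairs using their covariates and, possibly, independent randomization. A fair coin then selects the treated unit in each pair. Let $V_i=1$ if the first unit of pair $i$ is treated and $V_i=-1$ otherwise. The treated-minus-control difference is
\[
Y_i=\Delta_i+V_i(\ell_{i1}-\ell_{i2}),\qquad \Delta_i=(\tau_{i1}+\tau_{i2})/2 .
\]
The classical estimator and its variance estimator are
\[
\hat\tau_C=n^{-1}\sum_{i=1}^nY_i,\qquad S_C^2=\{n(n-1)\}^{-1}\sum_{i=1}^n(Y_i-\hat\tau_C)^2 .
\]
Pairing the units uniformly at random yields complete randomization. A rule is \emph{harmless} for $P$ if $\var(\hat\tau_C)$ is at most its value under complete randomization for every conditional law of $(r_T,r_C)$ given $X$.

Choose one of the $n$ pairs uniformly, and let $(X,X')$ be its covariates in random order. We call their distribution the \emph{pair law}. It is symmetric and both of its marginals are $P$. For $f\in L^2(P)$ define
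\[
\Gamma(f)=\cov\{f(X),f(X')\}.
\]
For a bounded symmetric kernel $W$ write $\langle f,Wf\rangle=\iint f(x)W(x,x')f(x')\,dP(x)\,dP(x')$. The kernel is \emph{positive semidefinite} for $P$ if this is nonnegative for all $f\in L^2(P)$. Continuous positive definite functions, such as the Gaussian and triangular kernels, have this property for every $P$.

\section{Harm and the within-pair covariance}\label{sec:harm}

The following identities are elementary; see \citet{ima08} and \citet{bai22} for related calculations.

\begin{proposition}\label{prop:1}
For every pairing rule,
\[
\var(\hat\tau_C)=\frac{\var(\tau)}{2n}+\frac{2\{\var(\ell)-\Gamma(\mu_\ell)\}}{n},\qquad
E(S_C^2)-\var(\hat\tau_C)=\frac{\Gamma(\mu_\tau)}{2(n-1)} .
\]
Hence the following are equivalent: (a) the rule is harmless for $P$; (b) $E(S_C^2)\geq\var(\hat\tau_C)$ for every conditional law of the outcomes; (c) $\Gamma(f)\geq0$ for all $f\in L^2(P)$.
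\end{proposition}

One property therefore protects both the estimate and its standard error. Both can fail badly without it. Let $\hat\tau_{R1}$ and $S_{R1}$ be the intercept and its classical standard error from the regression of $Y_i$ on the treated-minus-control differences of $K$ functions of the covariates, as in \citet{fog18}.

\begin{proposition}\label{prop:2}
Let $X$ be uniform on $\{0,1\}^p$, let $N=2\lfloor 2^{p-1}p^{-1/2}\rfloor$, and let $\chi(x)=(-1)^{x_1+\cdots+x_p}$. Choose pairs to minimize the total squared Euclidean distance, breaking ties in any way. As $p\to\infty$:
\begin{enumerate}
\item[(i)] if $r_T=r_C=\chi(X)$, the ratio of $\var(\hat\tau_C)$ to its value under complete randomization tends to $2$;
\item[(ii)] if $r_T=-r_C=\chi(X)/2$ and $K=o(n^{1/2})$, then for every fixed $z$ the probability that $\hat\tau_C\pm zS_C$ covers $\bar\tau^{(P)}$ tends to zero, and the same holds for $\hat\tau_{R1}\pm zS_{R1}$.
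\end{enumerate}
\end{proposition}

The factor of two is the largest possible, since $|\Gamma(f)|\leq\var\{f(X)\}$. Part (ii) is compatible with \citet{fog18}, whose superpopulation analysis samples whole pairs and whose main theorems concern the sample average effect.

\section{Harmless pairing rules}\label{sec:rules}

Let $W$ be a symmetric kernel with values in $[0,1]$. It acts as a soft caliper. The \emph{greedy rule} based on $W$ has four steps.
\begin{enumerate}
\item If $n$ is odd, pair two units chosen at random. Split the other units at random into two halves, each of the even size $m=2\lfloor n/2\rfloor$. Carry out steps 2 and 3 independently in each half.
\item Independently for each two units $k\neq l$, offer the match $\{k,l\}$ with probability $W(X_k,X_l)$, at a time that is uniform on $(0,1)$. Process the offers in order of time, accepting an offer whenever both of its units are still free.
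\item Keep a match accepted at time $t$ with probability $h_t(X_k)h_t(X_l)$, where $h_t(\cdot)$ is a fixed function with values in $[0,1]$. The default is $h\equiv1$. Group all other units of the half into filler couples at random, so that the half consists of $m/2$ couples.
\item Order the couples of each half at random and align the two lists. If two aligned couples are both kept matches, they become pairs. Otherwise, pair the two members of one couple with the two members of the other at random.
\end{enumerate}

\begin{theorem}\label{thm:1}
If $W$ is positive semidefinite for $P$, the greedy rule is harmless for $P$, for every $N$ and every $h$.
\end{theorem}

A unit that is still free has had no influence on the other units. Given the history of the others, the chance that two units are both free at a given time therefore factors as $\varphi(x)\varphi(x')$, and multiplying a kernel by such a product preserves positive semidefiniteness. Step 4 pairs the remaining units in a way that retains this property exactly.

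To state the converse, let $\cW_B(P)$ be the set of symmetric kernels $w$ that are positive semidefinite for $P$ and satisfy, almost everywhere,
\[
0\leq w\leq B,\qquad \int w(x,x')\,dP(x')=1 .
\]
Each such $w$ is the density, with respect to $P\otimes P$, of a coupling of $P$ with itself. Write $\Gamma_w(f)=\langle f,wf\rangle-\{Ef(X)\}^2$ for the covariance under this coupling.

\begin{theorem}\label{thm:2}
(i) The pair law of every rule that is harmless for $P$ has a density in $\cW_{N-1}(P)$.

(ii) For every $\delta\in(0,1)$ there is a constant $A$, depending only on $\delta$, with the following property. For every $P$, every $w\in\cW_B(P)$ and every even $N\geq AB$, some greedy rule with $W$ proportional to $w$ is harmless for $P$ and satisfies
\[
\Gamma(f)\geq(1-\delta)\,\Gamma_w(f)\qquad\text{for all } f\in L^2(P).
\]
\end{theorem}

The constant $A$ does not depend on the covariate space or its dimension, and the inequality holds for all outcome functions at once. For any class $\mathcal G$ of outcome functions, put
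\[
v(B)=\sup_{w\in\cW_B(P)}\ \inf_{f\in\mathcal G}\ \Gamma_w(f).
\]
This is the value of a convex program. By Theorem \ref{thm:2}, when $N\geq A$ the best gain that a harmless rule can guarantee over $\mathcal G$ lies between $(1-\delta)v(N/A)$ and $v(N)$.

The rule in part (ii) is tuned to $P$. With a fixed number of covariates, a rule that uses no knowledge of $P$ is already efficient.

\begin{corollary}\label{cor:1}
Let $X\in\mathbb R^p$ with $p$ fixed, and use the greedy rule with $h\equiv1$ and $W(x,x')=\prod_{j=1}^p(1-|x_j-x_j'|/b)_+$. The rule is harmless for every $P$ and every $N$. If $b\to0$ and $Nb^p/\log N\to\infty$, then for every law of the units $N\var(\hat\tau_C)$ converges to the semiparametric efficiency bound of \citet{hah98},
\[
\var\{\mu_\tau(X)\}+2E\{\var(r_T\mid X)+\var(r_C\mid X)\}.
\]
\end{corollary}

\section{Inference and regression adjustment under a harmless rule}\label{sec:inference}

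Proposition \ref{prop:1} makes $S_C^2$ conservative in expectation under any harmless rule. Pairing within batches turns this into a coverage guarantee that needs neither close matches nor smooth outcomes.

\begin{corollary}\label{cor:2}
Divide the units at random into $J$ batches of equal even size, and apply the same harmless rule independently in each. Suppose that $E(r_T^4+r_C^4)\leq C$ and $n\var(\hat\tau_C)\geq1/C$. As $J\to\infty$, the interval $\hat\tau_C\pm\Phi^{-1}(1-\alpha/2)S_C$ covers $\bar\tau^{(P)}$ with probability at least $1-\alpha-o(1)$, uniformly over batch sizes, covariate spaces, laws and harmless rules.
\end{corollary}

The guarantees extend to adjustment with fixed coefficients. Let $d_i=f(X_{i1})-f(X_{i2})$ for a vector of square integrable functions $f$. The estimator $n^{-1}\sum_i(Y_i-V_id_i^T\beta)$ is the difference in means for the outcomes $r_T-f(X)^T\beta$ and $r_C-f(X)^T\beta$. Under a harmless rule it is therefore at least as precise, for every $N$ and $\beta$, as the same adjustment under complete randomization, and its classical variance estimator is conservative. This is the form of the estimator $\hat\tau_{R*}$ to which \citet{fog18} reduces both of his regression assisted estimators.

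\section{The price of the guarantee with many covariates}\label{sec:price}

Let $X$ be standard Gaussian in $\mathbb R^p$, and measure a rule by the within-pair correlation
\[
\rho=p^{-1}E(X^TX').
\]
This is the average of $\Gamma(x\mapsto\beta^Tx)$ over unit vectors $\beta$. By Proposition \ref{prop:1}, it is the fraction of the variance due to a linear outcome that the pairing removes, averaged over directions. Matching on squared Euclidean distance maximizes $\rho$ over all rules; call its value $\rho_O$. Let $\rho_H$ be the supremum of $\rho$ over harmless rules.

\begin{theorem}\label{thm:3}
Let $N,p\to\infty$.

(i) If $\log N/\log p\to\infty$ and $(\log N)/p\to0$, then
\[
\rho_O=\{1+o(1)\}\left(\frac{2\log N}{p}\right)^{1/2},\qquad
\rho_H=\{2+o(1)\}\left\{\frac{\log N}{p\,\log(p/\log N)}\right\}^{1/2}.
\]
In particular, $\rho_H/\rho_O\to0$.

(ii) If $(\log N)/p\to R\in(0,\infty)$, and $\xi>0$ solves $(1+\xi)\log(1+\xi)-\xi\log\xi=R$, then
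\[
\frac{2\{\xi(1+\xi)\}^{1/2}}{1+2\xi}\leq\liminf\rho_H\leq\limsup\rho_H<\lim\rho_O=(1-e^{-2R})^{1/2}.
\]
\end{theorem}

In both regimes optimal matching is eventually not harmless, even though the covariates are independent and Gaussian. More strongly, no rule with asymptotically the same within-pair correlation is harmless. The obstruction is that a positive semidefinite density bounded by $N$ has trace at most $N$, whereas a general density bounded by $N$ need only have squared Hilbert--Schmidt norm at most $N$.

The best harmless rules still gain far more than stratification does. For any set $S$, Jensen's inequality gives $\|E(X\mid X\in S)\|^2\leq2\log\{1/P(S)\}$. Hence two independent draws from a common stratum, in any partition into at most $N$ strata, have $\rho\leq2(\log N)/p$. In regime (i) this is of smaller order than $\rho_H$.

The value of $\rho_O$ is the classical sphere-covering trade-off \citep{sha59}, and we include it for comparison. The lower bounds on $\rho_H$ apply Theorem \ref{thm:2} to squared sums of orthogonal polynomials, like those used by \citet{mce77} and \citet{kab78} to bound the size of codes. The matching upper bound in (i) uses Gauss quadrature in the spirit of \citet{lev92}. The strict gap in (ii) uses a second-moment argument similar to that of \citet{nav05}.

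\section{Discussion}

We have described which variance reductions are available to a pairing that can never lose, given an algorithm that attains them, and found what the restriction costs. With a fixed number of covariates it costs nothing to first order. With many it costs a strictly positive share of the gain from optimal matching, and eventually almost all of it. In that regime even optimal matching removes little, so precision must come mainly from regression, and a harmless rule ensures that the pairing does not work against the regression.

Several limitations should be stated. The finite-sample guarantee concerns variance under random sampling. It does not cover estimated regression coefficients, and it cannot: when outcomes are Gaussian and independent of the covariates, the difference in means is the unique minimum variance unbiased estimator. Our proof gives no useful numerical value for $A$, and we report no simulations. We have not determined the limit of $\rho_H$ in Theorem \ref{thm:3}(ii), and do not claim that the lower bound there is sharp. Finally, Theorem \ref{thm:3} prices an exact guarantee. It does not say how large the harm from optimal matching is for Gaussian covariates, and that harm may be small, in contrast with Proposition \ref{prop:2}.

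\appendix
\section{Facts and Lemmas}

Let $\sigma$ be the law of one coordinate of a uniform point on the unit sphere of $\mathbb R^p$, $p\geq3$. Its density is $c_p(1-t^2)^{(p-3)/2}$ with $c_p\asymp p^{1/2}$. Hence, for each fixed $s_1<1$,
\begin{equation}\label{eq:cap}
\log\sigma[s,1]=\tfrac p2\log(1-s^2)+O(\log p)\qquad\text{uniformly for }0\leq s\leq s_1 .
\end{equation}
Let $Q_i$ be the orthonormal polynomials for $\sigma$, with positive leading coefficients. Let $G_i=Q_i/Q_i(1)$, and let $D_i$ be the dimension of the spherical harmonics of degree $i$. The following statements are standard \citep{sch42,mul66,sze75}.

\begin{fact}\label{fact:1}
(a) $Q_i(1)^2=D_i$, $|G_i|\leq1$ on $[-1,1]$, and $\sum_{i\leq j}D_i\leq\binom{p+j}{j}$.

(b) A bounded kernel $g(x^Tx')$ on the sphere is positive semidefinite for the uniform law if and only if $g=\sum_ig_iG_i$ in $L^2(\sigma)$ with all $g_i\geq0$.

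(c) $tQ_i=a_{i+1}Q_{i+1}+a_iQ_{i-1}$, where $a_i^2=i(i+p-3)/\{(2i+p-2)(2i+p-4)\}\leq i/p$.

(d) For $0\leq r<1$, the Poisson kernel $\sum_ir^iD_iG_i(t)$ is nonnegative and has $\sigma$-integral one.

(e) $G_i(t)=E[\{t+\sqrt{-1}\,(1-t^2)^{1/2}U\}^i]$, where $U$ is one coordinate of a uniform point on the unit sphere of $\mathbb R^{p-1}$. Moreover $E(U^{2j})\leq\{2j/(p-1)\}^j$.

(f) Gauss quadrature for $\sigma$ with $j+1$ nodes has positive weights and is exact through degree $2j+1$. Its nodes are the eigenvalues of the tridiagonal matrix with zero diagonal and off-diagonal entries $a_1,\ldots,a_j$, so they have modulus at most $2(j/p)^{1/2}$.
\end{fact}

For one half in the greedy rule, define the symmetric measure $\nu$ by
\[
\nu(f,g)=m^{-1}E\sum_{k\neq l}1(\{k,l\}\text{ is a kept match})f(X_k)g(X_l),
\]
and let $\pi=\nu(1,1)$. Run step 2 on units $3,\ldots,m$ alone, and call this the reduced process. Let $T_k$ be the time at which unit $k$ is matched in it, with $T_k=\infty$ if it never is. Put
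\[
\varphi_t(x)=\prod_{k=3}^m\{1-\min(t,T_k)W(x,X_k)\}.
\]

\begin{lemma}\label{lem:1}
For $f\in L^2(P)$,
\[
\nu(f,f)=(m-1)\int_0^1E\langle fh_t\varphi_t,\,W(fh_t\varphi_t)\rangle\,dt .
\]
Also, $E\varphi_t(x)$ is the probability that a single unit with covariate $x$, added to units $3,\ldots,m$, is free at time $t$.
\end{lemma}

\begin{proof}
Condition on $X_1=x$, $X_2=x'$, and an offer $\{1,2\}$ at time $t$. We claim that this offer is accepted if and only if there is no offer $\{1,k\}$ or $\{2,k\}$, $k\geq3$, at a time before $\min(t,T_k)$.

Until unit 1 or unit 2 is first matched, the process on the other units coincides with the reduced process. If that first match is with $k\geq3$ at a time $s<t$, then $k$ is free in the reduced process at time $s$, so $s<T_k$. Conversely, suppose that $\{1,k\}$ is offered at a time $s<\min(t,T_k)$. Either unit 1 or unit 2 has already been matched, or the two processes agree up to $s$ and the offer is accepted. In both cases the offer $\{1,2\}$ fails. The same holds for $\{2,k\}$, which proves the claim.

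Given the reduced process, including its covariates, the offers $\{1,k\}$ and $\{2,k\}$ are all independent. The acceptance probability is therefore $\varphi_t(x)\varphi_t(x')$. Multiply by the offer density $W(x,x')$ and by the probability $h_t(x)h_t(x')$ of keeping the match, integrate, and use exchangeability of the units. The second statement is the same argument with one added unit.
\end{proof}

\begin{lemma}\label{lem:2}
The greedy rule has $\Gamma(f)=(m/n)\,\pi\,\inf_{c\in\mathbb R}\nu(f-c,f-c)$.
\end{lemma}

\begin{proof}
Let $\nu_1$ be the marginal of $\nu$. Take a random couple from one half, in random order. On the event that it is a kept match, which has probability $\pi$, its covariates have the measure $\nu$. Without that restriction, its first covariate has law $P$. The two halves are independent.

Consider a random pair produced by step 4. The event that both aligned couples are kept matches contributes $\pi\nu$ to its law. On the complementary event, the pair consists of one uniformly chosen member of each couple, which contributes $P\otimes P-\nu_1\otimes\nu_1$. The covariance of $f$ for this pair is thus
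\[
\pi\nu(f,f)-\nu(f,1)^2=\pi\inf_c\nu(f-c,f-c),
\]
where both sides vanish if $\pi=0$. Step 4 produces $m$ of the $n$ pairs. The pair set aside in step 1, if any, has law $P\otimes P$.
\end{proof}

\begin{lemma}\label{lem:3}
Fix $\lambda>0$. Let $W=\lambda w/m$, where $w$ is symmetric, $0\leq w\leq B$, and $\int w(x,x')\,dP(x')=1$ for every $x$. As $B/m\to0$,
\[
E\varphi_t(x)\to(1+\lambda t)^{-1}
\]
uniformly in $t\in[0,1]$, $x$, $P$ and $w$.
\end{lemma}

\begin{proof}
Since $B\geq1$, we have $m\to\infty$. Put $\epsilon=\lambda B/m$, so that $W\leq\epsilon\to0$. Consider the graph of offers on units $3,\ldots,m$ together with a root whose covariate is $x$.

Fix $r\geq1$ and a finite rooted tree $\mathcal T$ of depth at most $r$. Suppose that it has $j$ vertices besides the root and that $i$ of its vertices, counting the root, have depth less than $r$. There are $(m-2)\cdots(m-1-j)/|\text{Aut}\,\mathcal T|$ labelled copies of $\mathcal T$. The ball of radius $r$ about the root equals a given copy with probability at least
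\[
(\lambda/m)^j\,(1-\epsilon)^{(j+1)^2}\,(1-i\lambda/m)^m .
\]
The first factor is the probability that the edges of the copy are present, found by integrating out the leaves one at a time. The second bounds the conditional probability that there are no other edges among its vertices. The third bounds the conditional probability that no outside unit is joined to any of the $i$ inner vertices.

The ball is therefore isomorphic to $\mathcal T$ with probability at least $\lambda^je^{-i\lambda}/|\text{Aut}\,\mathcal T|-o(1)$, uniformly. The leading term is the corresponding probability for a Galton--Watson tree with Poisson$(\lambda)$ offspring. These terms sum to one over $\mathcal T$, so the ball converges to the truncated Galton--Watson tree in total variation, uniformly. In both graphs the edges carry independent uniform times.

Whether the root is free at time $t$ is determined by following offers along paths with decreasing times. In either graph, the expected number of self-avoiding paths of length $r$ from the root with decreasing times is at most $\lambda^r/r!$. If there is none, the ball of radius $r$ determines the answer. Letting $r\to\infty$ shows that $E\varphi_t(x)$ converges uniformly to the probability $\psi(t)$ that the root of the Galton--Watson tree is free at time $t$.

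That root is free at time $t$ exactly when no child has an offer with it at a time $s<t$ at which the child is free within its own subtree. Hence $\psi(t)=\exp\{-\lambda\int_0^t\psi(s)\,ds\}$, whose solution is $\psi(t)=(1+\lambda t)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:4}
Suppose that every degree in a random graph on $N$ vertices has mean $L\geq1$ and variance at most $L$. Then a maximum matching leaves at most $4NL^{-1/2}$ vertices uncovered in expectation.
\end{lemma}

\begin{proof}
Delete edges until every degree is at most $\lceil L\rceil$. This removes at most $NL^{1/2}$ edges in expectation, out of an expected $NL/2$. By Vizing's theorem \citep{viz64}, the remaining edges split into at most $L+2$ matchings. The largest has expected size at least $(NL/2-NL^{1/2})/(L+2)\geq(N/2)(1-4L^{-1/2})$.
\end{proof}

\section{Proofs of Propositions 1 and 2}

\begin{proof}[Proof of Proposition \ref{prop:1}]
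Given all covariates and the pairing, the outcomes of different units are independent. For a random pair, with $\eta$ denoting the difference between its two values of $\ell$, it follows that
\[
E(\eta^2)=2\{\var(\ell)-\Gamma(\mu_\ell)\},\qquad
E\{(\Delta-\bar\tau^{(P)})^2\}=\{\var(\tau)+\Gamma(\mu_\tau)\}/2 .
\]
Now $\hat\tau_C$ is the average of the $N$ values of $\tau$ plus the uncorrelated term $n^{-1}\sum_iV_i\eta_i$. This gives the first identity. The second follows from
\[
(n-1)E(S_C^2)=E\{(\Delta-\bar\tau^{(P)})^2\}+E(\eta^2)-\var(\hat\tau_C).
\]
Complete randomization has $\Gamma=0$, and any $f\in L^2(P)$ can serve as $\mu_\ell$ or as $\mu_\tau$. The equivalences follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:2}]
Here squared distance is Hamming distance. We first construct a cheap pairing. Join two units when their distance is one. The degrees are binomial with mean $(N-1)p2^{-p}\sim p^{1/2}$. By Lemma \ref{lem:4}, a matching at distance one leaves $O(Np^{-1/4})$ units uncovered in expectation.

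Let $j=\lceil3\log_2p\rceil$. Pair the uncovered units within the subcubes defined by their first $p-j$ coordinates, at a cost of at most $j$ per pair. At most $2^{p-j}=O(Np^{-5/2})$ units remain, and they can be paired at a cost of at most $p$ per pair. The optimal matching thus has expected cost at most $n+o(n)$.

Let $n_0$ and $n_2$ count its pairs at distance zero and at distance at least two. Then $E(n_0)\leq\binom N22^{-p}=o(n)$. The cost is at least $n-n_0+n_2$, so $E(n_2)=o(n)$ as well. Units at distance one have opposite values of $\chi$, and hence $\Gamma(\chi)\to-1$. Part (i) follows from Proposition \ref{prop:1}.

In part (ii), $\bar\tau^{(P)}=0$ and $Y_i=\{\chi(X_{i1})+\chi(X_{i2})\}/2$ whatever the assignment. Thus $N^{1/2}\hat\tau_C$ converges to a standard Gaussian. On the other hand $\|Y\|^2\leq n_0+n_2=o_p(n)$, so $NS_C^2\to0$ in probability.

For the regression, let $H$ be the projection onto the columns of covariate differences. Let $v=(V_1,\ldots,V_n)^T$ and $V=\text{diag}(v)$. Then
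\[
\hat\tau_{R1}=\frac{n\hat\tau_C-(Hv)^T(HVY)}{n-\|Hv\|^2},\qquad
S_{R1}^2\leq\frac{\|Y\|^2}{(n-K-1)(n-\|Hv\|^2)} .
\]
Given the covariates and the pairing, $\|Hv\|^2$ and $\|HVY\|^2$ both have mean at most $K$, since $|Y_i|\leq1$. Hence $\hat\tau_{R1}-\hat\tau_C=o_p(n^{-1/2})$ and $NS_{R1}^2\to0$ in probability.
\end{proof}

\section{Proofs of Theorems 1 and 2}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:1}, $\nu(f,f)\geq0$ for all $f$. By Lemma \ref{lem:2}, $\Gamma(f)\geq0$ for all $f$. Now apply Proposition \ref{prop:1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For any rule and any measurable set $S$,
\[
\pr\{(X,X')\in S\}\leq N^{-1}\sum_{k\neq l}\pr\{(X_k,X_l)\in S\}=(N-1)(P\otimes P)(S).
\]
The pair law therefore has a symmetric density $w\leq N-1$, and its marginals give $\int w(x,x')\,dP(x')=1$ almost everywhere. If the rule is harmless, then $\langle f,wf\rangle=\Gamma(f)+\{Ef(X)\}^2\geq0$. This proves (i).

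For (ii), after changing $w$ on a null set and discarding a null set of covariate values, we may assume that the conditions of Lemma \ref{lem:3} hold everywhere. Fix $\lambda>0$ and $\epsilon\in(0,1)$, and take $W=\lambda w/m$. If $N/B$ exceeds a constant depending only on $\lambda$ and $\epsilon$, then $W\leq1$ and
\[
E\varphi_t(x)\geq b_t=(1-\epsilon)/(1+\lambda t)\qquad\text{for all }t\text{ and }x.
\]
Set $h_t(x)=b_t/E\varphi_t(x)$. The functions $\varphi_t$ do not depend on $h$, because step 3 follows step 2.

A positive semidefinite quadratic form is convex, and $E\{fh_t\varphi_t\}=b_tf$. Lemma \ref{lem:1} and Jensen's inequality give
\[
\nu(f,f)\geq(m-1)\int_0^1b_t^2\,dt\;\langle f,Wf\rangle=\theta\langle f,wf\rangle,\qquad
\theta=\frac{m-1}{m}\,(1-\epsilon)^2\,\frac{\lambda}{1+\lambda}.
\]
Taking $f=1$ shows that $\pi\geq\theta$. By Lemma \ref{lem:2},
\[
\Gamma(f)\geq\frac mn\,\theta^2\inf_c\langle f-c,w(f-c)\rangle=\frac mn\,\theta^2\,\Gamma_w(f).
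\]
Choose $\lambda$ large, then $\epsilon$ small, and then $A$ large, so that $(m/n)\theta^2\geq1-\delta$ whenever $N\geq AB$.
\end{proof}

\section{Proof of Theorem 3}

\subsection{Reduction to the sphere}

Write $X=\|X\|\Theta$, where $\Theta$ is uniform on the sphere and independent of $\|X\|$. The product $\|X\|\|X'\|$ lies between $\|X\|^2$ and $\|X'\|^2$, so for every rule
\[
|\rho-E(\Theta^T\Theta')|\leq2p^{-1}E\big|\|X\|^2-p\big|=O(p^{-1/2}).
\]
This is negligible relative to every quantity in the theorem. A harmless rule for $X$ induces a pair law for $\Theta$ with a positive semidefinite density bounded by $N$. Conversely, a rule that uses only $\Theta$ and is harmless for $\Theta$ is harmless for $X$, because $\Gamma(f)=\Gamma[E\{f(X)\mid\Theta\}]$. We may therefore take the covariates to be uniform on the sphere and put $\rho=E(X^TX')$.

Averaging the density of the pair law over simultaneous rotations of its two arguments gives a kernel $g(x^Tx')$ with
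\begin{equation}\label{eq:g}
0\leq g\leq N,\qquad\int g\,d\sigma=1,\qquad\rho=\int tg(t)\,d\sigma(t).
\end{equation}
If the rule is harmless, this kernel is positive semidefinite. By Fact \ref{fact:1}(b), $g=\sum_ig_iG_i$ with $g_i\geq0$. Integrating $g$ against the Poisson kernel gives $\sum_ir^ig_i\leq N$, and letting $r\to1$ gives the trace bound
\begin{equation}\label{eq:trace}
\sum_ig_i\leq N .
\end{equation}
The series thus converges uniformly, and we may take $g$ to be continuous and nonnegative on all of $[-1,1]$.

In regime (i) put $k=\log N/\log(p/\log N)$. Then
\begin{equation}\label{eq:k}
k\to\infty,\qquad k/p\to0,\qquad k\log(p/k)=\{1+o(1)\}\log N .
\end{equation}

\subsection{Optimal matching}

Let $s_N=(1-N^{-2/p})^{1/2}$. We show that $\rho_O/s_N\to1$ in both regimes, which gives both stated values. Fix a small $\epsilon>0$. By \eqref{eq:cap} and the convexity of $u\mapsto-\log(1-u)$,
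\[
\sigma[(1+\epsilon)s_N,1]\leq N^{-(1+\epsilon)^2+o(1)},\qquad
\sigma[(1-\epsilon)s_N,1]\geq N^{-(1-\epsilon)^2+o(1)} .
\]
The first bound and \eqref{eq:g} give $\rho\leq(1+\epsilon)s_N+N^{-\epsilon}$ for every rule and all large $N$. Here $N^{-\epsilon}=o(s_N)$, because $\log N/\log p\to\infty$.

For the reverse inequality, join two units when their inner product is at least $(1-\epsilon)s_N$. The degrees are binomial, and their mean diverges by the second bound. By Lemma \ref{lem:4}, a matching in this graph covers a fraction $1-o(1)$ of the units in expectation. Pair the remaining $M$ units at random. The sum of $X_k^TX_l$ over ordered pairs of distinct remaining units is at least $-M$, so the expected sum over the new pairs is at least $-1$. Hence $\rho_O\geq\{1-o(1)\}(1-\epsilon)s_N-1/n$.

\subsection{Lower bounds for harmless rules}

Let $j\to\infty$ and $L=\lceil j^{1/2}\rceil$, and define
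\[
u=L^{-1/2}\sum_{i=j-L+1}^jQ_i,\qquad w(x,x')=u(x^Tx')^2 .
\]
The kernel $w$ is nonnegative, and it is positive semidefinite by Fact \ref{fact:1}(b) and the Schur product theorem. Orthonormality gives $\int u^2\,d\sigma=1$. By Fact \ref{fact:1}(a) and the Cauchy--Schwarz inequality, $w\leq B=\binom{p+j}{j}$. Thus $w\in\cW_B(P)$. By Fact \ref{fact:1}(c),
\[
\sum_{l=1}^p\Gamma_w(x\mapsto x_l)=\int tu(t)^2\,d\sigma(t)=\frac2L\sum_{i=j-L+2}^ja_i=\{2+o(1)\}a_j .
\]
If $N/B\to\infty$, Theorem \ref{thm:2}(ii) now yields $\rho_H\geq\{2-o(1)\}a_j$.

In regime (i) take $j=\lfloor(1-\epsilon)k\rfloor$. By \eqref{eq:k}, $B\leq\{e(p+j)/j\}^j=N^{1-\epsilon+o(1)}$, and $a_j\sim(j/p)^{1/2}$. In regime (ii) take $j=\lfloor\xi'p\rfloor$ with $0<\xi'<\xi$. Then
\[
p^{-1}\log B\to(1+\xi')\log(1+\xi')-\xi'\log\xi'<R,\qquad
a_j\to\frac{\{\xi'(1+\xi')\}^{1/2}}{1+2\xi'} .
\]
Letting $\epsilon\to0$ and $\xi'\to\xi$ proves both lower bounds.

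\subsection{The upper bound in regime (i)}

Take any harmless rule, fix $\epsilon>0$, and put $j=\lceil(1+\epsilon)k\rceil$ and $t_*=2(j/p)^{1/2}$. The complex number in Fact \ref{fact:1}(e) has squared modulus $t^2+(1-t^2)U^2\leq\min(1,t^2+U^2)$. For $i>2j$ and $|t|\leq t_*$, Minkowski's inequality therefore gives
\[
|G_i(t)|\leq E\{(t^2+U^2)^j\}\leq\{t_*^2+2j/(p-1)\}^j\leq(7j/p)^j .
\]
Let $\tilde g=\sum_{i\leq2j}g_iG_i$. Since $g\geq0$, the trace bound \eqref{eq:trace} shows that
\[
\tilde g\geq-\zeta\ \text{ on }[-t_*,t_*],\qquad\zeta=N(7j/p)^j=N^{-\epsilon+o(1)},
\]
where the last equality uses \eqref{eq:k}. By orthogonality, $\int\tilde g\,d\sigma=1$ and $\int t\tilde g(t)\,d\sigma(t)=\rho$.

Apply Gauss quadrature with nodes $t_0,\ldots,t_j$ and weights $\omega_0,\ldots,\omega_j$. It is exact for $t\tilde g(t)$, all of its nodes lie in $[-t_*,t_*]$, and $\sum_l\omega_lt_l=0$. Therefore
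\[
\rho=\sum_l\omega_lt_l\{\tilde g(t_l)+\zeta\}\leq t_*\sum_l\omega_l\{\tilde g(t_l)+\zeta\}=t_*(1+\zeta).
\]
This bound does not depend on the rule. Letting $\epsilon\to0$ gives $\rho_H\leq\{2+o(1)\}(k/p)^{1/2}$.

\subsection{The strict gap in regime (ii)}

Take any harmless rule, and let $e_i=\int G_ig\,d\sigma=g_i/D_i\in[0,1]$. Then
\[
\int g^2\,d\sigma=\sum_ie_i^2D_i=\sum_ie_ig_i .
\]
Choose $\gamma>0$ so small that $\sum_{i<\gamma p}D_i\leq e^{Rp/2}$ for large $p$, which is possible by Fact \ref{fact:1}(a). Fix $s_1$ with $(1-e^{-2R})^{1/2}<s_1<1$. For $i\geq\gamma p$ and $|t|\leq s_1$, Fact \ref{fact:1}(e) gives
\[
|G_i(t)|\leq\{(1+s_1^2)/2\}^{\gamma p/2}+\pr(U^2>1/2).
\]
By \eqref{eq:cap} and \eqref{eq:g}, the integral of $g$ over $|t|>s_1$ is at most $2N\sigma[s_1,1]$, which is also exponentially small in $p$. Hence there is $c>0$, depending only on $R$, such that $e_i\leq e^{-cp}$ for all $i\geq\gamma p$ and all large $p$. By \eqref{eq:trace},
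\[
\int g^2\,d\sigma\leq e^{Rp/2}+Ne^{-cp}\leq e^{R'p}
\]
for large $p$, where $R'\in(0,R)$ depends only on $R$. For any fixed $s$ with $(1-e^{-2R'})^{1/2}<s<1$, the Cauchy--Schwarz inequality and \eqref{eq:cap} give
\[
\int_{[s,1]}g\,d\sigma\leq\{e^{R'p}\sigma[s,1]\}^{1/2}\to0 .
\]
Thus $\limsup\rho_H\leq(1-e^{-2R'})^{1/2}<(1-e^{-2R})^{1/2}$. \qed

\section{Proofs of Corollaries 1 and 2}

\begin{proof}[Proof of Corollary \ref{cor:1}]
The kernel is a product of triangular kernels, so Theorem \ref{thm:1} applies for every $P$. Fix a large cube and divide it into $O(b^{-p})$ cells of side $b/(2p)$. Within a cell, $W\geq1/2$.

The units left free by step 2 have no offers among themselves. For $r=\lceil3\log_2m\rceil+1$, the probability that some $r$ units in a common cell have no offers among themselves is at most $m^r2^{-r(r-1)/2}\to0$. With probability tending to one, the cube therefore contains only $O(b^{-p}\log m)=o(m)$ free units. Since the cube was arbitrary, $\pi\to1$.

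Matched units differ by at most $b$ in each coordinate, so $X-X'\to0$ in probability under the pair law. Both marginals of that law are $P$. Approximating $f$ in $L^2(P)$ by bounded Lipschitz functions thus gives $\Gamma(f)\to\var\{f(X)\}$. By Proposition \ref{prop:1}, $N\var(\hat\tau_C)\to\var(\tau)+4E\{\var(\ell\mid X)\}$. This equals the stated bound, because $\var(\tau\mid X)+4\var(\ell\mid X)=2\var(r_T\mid X)+2\var(r_C\mid X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
Each batch has $b=n/J$ pairs. The quantity $n(\hat\tau_C-\bar\tau^{(P)})$ is a sum of $J$ independent, identically distributed, centered terms. Each has the form
\[
\tfrac12\sum_k(\tau_k-\bar\tau^{(P)})+\sum_iV_i(\ell_{i1}-\ell_{i2}),
\]
where the sums run over the units and the pairs of one batch.

The first sum has fourth moment $O(b^2)$. Given the units and the pairing, the second has fourth moment at most $3(2\sum_k\ell_k^2)^2$, whose expectation is $O(b^2)$. The variance of a batch term is $bn\var(\hat\tau_C)\geq b/C$. By Lyapunov's theorem, the standardized estimator is asymptotically Gaussian.

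Next, $n^{-1}\sum_i(Y_i-\bar\tau^{(P)})^2$ is an average of $J$ independent batch averages with bounded second moments. It follows that $nS_C^2-E(nS_C^2)\to0$ in probability. The combined rule has the same pair law as the rule used in each batch, so $E(S_C^2)\geq\var(\hat\tau_C)$ by Proposition \ref{prop:1}. All constants depend only on $C$, which gives the uniformity.
\end{proof}

\end{document}
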